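\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\g}{\mathfrak g}
\newcommand{\la}{\lambda}
\newcommand{\vac}{|0\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\chb}{\mathrm{ch,b}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\fil}{\mathrm F}
\newcommand{\aux}{\mathrm A}
\newcommand{\ord}{\mathrm O}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Cur}{Cur}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
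\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Cohomology of freely generated vertex algebras and of $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the cohomology complex of a freely generated vertex algebra retracts onto a complex of cochains on the generators. It follows that, for finitely many generators, the bounded cohomology is the whole cohomology, and that a Lie conformal algebra and its universal enveloping vertex algebra have the same cohomology. We compute the cohomology of the universal affine vertex algebra at every level, which proves a conjecture of Bakalov, De Sole and Kac in a sharp form. Finally, we compute the cohomology of the $W$-algebra $W^k(\g,f)$, for every simple Lie algebra $\g$ and every nilpotent $f$, at all non-critical levels outside an explicit finite set of rational numbers.
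\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:1}

The cohomology $H_\ch(V,M)$ of a vertex algebra (VA) $V$ with coefficients in a module $M$ was defined in \cite{BDSHK19} by means of the chiral operad of Beilinson and Drinfeld \cite{BD04}; see also \cite{Tam02}. In degrees $0$, $1$ and $2$ it describes Casimir elements, outer derivations and extensions. We write $H_\ch(V)$ when $M=V$.

A method for computing it in all degrees was developed by Bakalov, De Sole and Kac \cite{BDSK21}. A filtration of $V$ gives a filtration of the cochain complex, and a spectral sequence that starts from the cohomology of the Poisson vertex algebra $\gr V$. The filtration of the complex need not be exhaustive. So the method reaches only the \emph{bounded} cohomology $H_\chb(V,M)$, which is the cohomology of the union of its terms. The main theorem of \cite{BDSK21} shows that $H^n_\chb(V)$ is finite-dimensional if $V$ is freely generated by a Virasoro element and finitely many elements of positive conformal weight, as the non-critical $W$-algebras are. It also determines $H_\chb(V)$ for the Virasoro and free field algebras.

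Two problems were left open there. The first is whether $H^n_\chb=H^n_\ch$ for $n\geq2$. The second is \cite[Conjecture 7.5]{BDSK21}, which predicts for the universal affine VA of a simple Lie algebra $\g$ that
\begin{equation}\label{eq:conj}
\dim H^n_\chb(V^k_\g)\leq\dim\Bigl(\bigwedge\nolimits^n\g\oplus\bigwedge\nolimits^{n+1}\g\Bigr)\,,\qquad k\neq-h^\vee\,.
\end{equation}
De Sole, Heluani and Kac \cite{DSHK24} constructed the basic complex of a VA with the first problem in view. They found that for a unital VA it does not map onto the cochain complex, and the problem remained. Other work concerns degree $2$. Kovalchuk and Qi \cite{KQ24}, using Huang's cohomology theory, described the first order deformations of freely generated VAs, and computed them for the Virasoro, affine, Heisenberg and $W_3$ algebras. Rigidity of some simple VAs is proved in \cite{LQ26,BN26}.

In the present paper we solve both problems, and for $W$-algebras we replace finite-dimensionality by an exact answer. To state it, let $\g$ be a simple complex Lie algebra, with the invariant form for which long roots have square length $2$, and let $\rho$ be the Weyl vector. Include a nilpotent element $f$ in an $\mf{sl}_2$-triple $(e,x,f)$ with $[x,f]=-f$ and $x$ dominant. For a positive integer $q$, let $\vartheta_q$ be the highest root if $q$ is prime to the lacing number of $\g$, and the highest coroot otherwise. We call a level $k$ \emph{exceptional} if
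\begin{equation}\label{eq:exc}
k+h^\vee=\frac pq\ \text{ in lowest terms,}\qquad 0<|p|\leq(\rho|\vartheta_q)\,,\qquad 0<q\leq(x|\vartheta_q)\,.
\end{equation}
There are finitely many such levels, and none if $f=0$. No admissible level is exceptional, because $(\rho|\vartheta_q)$ equals $h^\vee-1$ in the first case and $h-1$ in the second, where $h$ is the Coxeter number.

Our results are collected in the following theorem, in which $H(\g)=(\bigwedge\g^*)^\g$ is the Lie algebra cohomology and $H_\LC$ is the cohomology of a Lie conformal algebra (LCA).

\begin{theorem}\label{thm:main}
\begin{enumerate}[(a)]
\item
Let $V$ be a filtered VA such that $\gr V$ is an algebra of differential polynomials in finitely many homogeneous, even or odd, variables. Then $H_\chb(V,M)\simeq H_\ch(V,M)$ for every filtered module $M$. This can fail, already in degree $2$, if $V$ is only assumed to be finitely strongly generated.
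\item
For every LCA $R$ and every module $M$ over its universal enveloping VA, $H_\ch(V(R),M)\simeq H_\LC(R,M)$. If $R=\bar R\oplus\mb FC$ as an $\mb F[\partial]$-module, with $\partial C=0$, then $H_\ch(V^c(R),M)\simeq H_\LC(\bar R,M)$ for every $V^c(R)$-module $M$.
\item
Let $V$ be a conformal VA, freely generated by finitely many elements of positive conformal weight. Then $\dim H^n_\ch(V)<\infty$ for all $n$. If the generators are even, then $H^n_\ch(V)=0$ for large $n$.
\item
For every $k\neq-h^\vee$ we have $H^n_\ch(V^k_\g)\simeq H^n(\g)\oplus H^{n+1}(\g)$. At the critical level,
$$
H^n_\ch(V^{-h^\vee}_\g)\simeq H^{n+1}(\g)\oplus\bigoplus_{i+j=n}H^i(\g)\otimes\bigl(\Omega^j/\partial\Omega^j\bigr)\,,
$$
where $\Omega^j$ is the space of K\"ahler $j$-forms of the center of $V^{-h^\vee}_\g$.
\item
For every nilpotent $f\in\g$ and every $k\neq-h^\vee$ that is not exceptional,
$$
H^n_\ch(W^k(\g,f))\simeq H^n(\g)\oplus H^{n+1}(\g)\,,\qquad n\geq0\,.
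$$
At an exceptional level, the dimension of the left-hand side is finite and at least that of the right-hand side.
\end{enumerate}
\end{theorem}

Parts (a) and (d) imply \eqref{eq:conj}, with $\bigwedge\g$ replaced by its invariants and with equality. We do not know whether the isomorphism in (e) holds at all exceptional levels.

The proof starts by filtering cochains according to their arguments only, and not their values. This filtration is exhaustive and complete, and its associated graded is a Harrison complex, as in \cite{BDSKV19,BDSHKV21}. Homological perturbation then gives the retraction onto the generators, from which (a) and (b) follow (Section \ref{sec:3}). For (c) we carry over to VAs the energy operator, which was used for Poisson vertex algebras in \cite{BDSK20} (Section \ref{sec:4}). Part (d) is deduced in Section \ref{sec:5}; at the critical level it rests on a theorem of Frenkel and Teleman \cite{FT06}. For (e) we identify the cohomology of the $W$-algebra with the cohomology of $\g[t]$ in a completion of $V^k_\g$, and we compute the latter on the affine Grassmannian (Section \ref{sec:6}). The idea of relating $V^k_\g$ to the $W$-algebra by averaging over a finite-dimensional unipotent subgroup of the loop group comes from Raskin \cite{Ras21}.

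We work over a field $\mb F$ of characteristic $0$, which is $\mb C$ in Sections \ref{sec:5} and \ref{sec:6}. All VAs are unital, all algebras may be superalgebras unless we say otherwise, and $\Pi$ is the reversal of parity.

\section{Basic definitions}\label{sec:2}

In this section we fix the notation, which follows \cite{BDSK21}, and state the results on chiral operations and Harrison homology that we shall use.

\subsection{The VA cohomology complex}

Let $z_{ij}=z_i-z_j$ and $\mc O_n=\mb F[z_{ij}^{\pm1}]_{1\leq i<j\leq n}$. An element of $\mc O_n$ \emph{has at most $e$ poles} if it is a sum of functions, each of which has poles on at most $e$ diagonals. For an $\mb F[\partial]$-module $M$, put
$$
M_n=M[\la_1,\dots,\la_n]/\langle\partial+\la_1+\dots+\la_n\rangle\,.
$$
For $n\geq1$ this is isomorphic to $M[\la_1,\dots,\la_{n-1}]$, so it is exact in $M$.

Let $V$ be a VA and $M$ a $V$-module; modules are always equipped with a translation operator $\partial$. The space $C^n_\ch(V,M)$ consists of the linear maps $Y\colon(\Pi V)^{\otimes n}\otimes\mc O_n\to\Pi M_n$ that are invariant under simultaneous permutations of the $v_i,z_i,\la_i$ and are \emph{sesquilinear}:
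\begin{equation}\label{eq:sesq}
Y((\partial_i+\la_i)v\otimes f)=Y(v\otimes\partial_{z_i}f)\,,\qquad
Y(v\otimes z_{ij}f)=(\partial_{\la_j}-\partial_{\la_i})Y(v\otimes f)\,.
\end{equation}
Here $\partial_i$ is $\partial$ acting on the $i$-th factor. The differential is
\begin{equation}\label{eq:d}
\begin{split}
(dY)&(v_0\otimes\dots\otimes v_n\otimes f)=\sum_i\pm\,g_i(-\nabla_{\la_0},\dots,-\nabla_{\la_n})\,{v_i}_{\la_i}Y(\cdots\otimes f_i)\\
&+\sum_{i<j}\pm\,Y_{\la_i+\la_j,\dots}\Bigl(e^{-\partial_{z_i}\partial_{\la_i}}\bigl(f_{ij}(-\nabla_{\la_i})[{v_i}_{\la_i}v_j]\otimes\cdots\otimes g_{ij}\bigr)\big|_{z_i=z_j}\Bigr)\,.
\end{split}
\end{equation}
The dots stand for the remaining arguments. We have factored $f=f_ig_i$, where $f_i$ does not depend on $z_i$ and $g_i$ has poles only on diagonals involving $z_i$, and $f=f_{ij}(z_{ij})g_{ij}$, where $g_{ij}$ is regular at $z_i=z_j$. The function $g_i$ is expanded for $|z_i|>|z_j|$. Finally, $\nabla_\la=d/d\la$ and $\nabla_\la^{-1}[u_\la v]={:}uv{:}+\int_0^\la[u_\sigma v]\,d\sigma$. The signs and the other negative powers of $\nabla_\la$ are given in \cite[Sec.\ 4.3]{BDSK21}.

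For an $\mb F[\partial]$-module $R$, let $C^n_\LC(R,M)$ be the space of symmetric maps $y\colon(\Pi R)^{\otimes n}\to\Pi M_n$ such that $y(\partial_iv)=-\la_iy(v)$. If $R\subset V$, we have the restriction map
$$
\res\colon C_\ch(V,M)\to C_\LC(R,M)\,,\qquad(\res Y)(v)=Y(v\otimes1)\,.
$$
If $R$ is an LCA acting on $M$, then \eqref{eq:d} with $f=1$ defines the differential $d_\LC$ of the LCA cohomology complex \cite[Lemma 4.3]{BDSK21}.

\subsection{Filtrations and free generation}

A \emph{filtered VA} has an exhaustive increasing filtration by $\mb F[\partial]$-submodules $\fil^sV$, with $\fil^{-1}V=0$, such that
$$
{:}(\fil^sV)(\fil^tV){:}\subset\fil^{s+t}V\,,\qquad[\fil^sV{}_\la\,\fil^tV]\subset(\fil^{s+t-1}V)[\la]\,.
$$
Filtered modules are defined in the same way. Let $\fil^rC_\ch(V,M)$ consist of the cochains with $Y(v\otimes f)\in(\fil^{t+e-r}M)_n$ whenever $v\in\fil^t(V^{\otimes n})$ and $f$ has at most $e$ poles. Then $d\fil^r\subset\fil^{r+1}$, and the \emph{bounded complex} is $C_\chb=\bigcup_{r\in\mb Z}\fil^rC_\ch$ \cite[Sec.\ 5.2]{BDSK21}.

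\begin{definition}\label{def:free}
A filtered VA $V$ is \emph{freely generated} by a direct sum $R=\bigoplus_{j\geq0}R_j$ of $\mb F[\partial]$-submodules $R_j\subset\fil^jV$ if the induced map $S(R)\to\gr V$ is an isomorphism.
\end{definition}

In this case, symmetrizing normally ordered products gives an isomorphism of filtered $\mb F[\partial]$-modules $S(R)\simeq V$, which we use as an identification. The algebras of Theorem \ref{thm:main}(a) are freely generated: lift the variables to $V$. By the PBW theorem, $V(R)$ and $V^c(R)=V(R)/(C-c\vac)$ are freely generated by $R$ and $\bar R$ respectively, placed in degree $1$.

\begin{lemma}\label{lem:pos}
In each of the following cases, $V$ has a filtration for which it is freely generated by $R$ with $R_0=0$:
\begin{enumerate}[(i)]
\item $V$ is a filtered VA freely generated by a finitely generated $\mb F[\partial]$-module $R$;
\item $V$ has a PBW basis in finitely many elements $u_i$ of positive conformal weights $\Delta_i$ and their derivatives, and $R=\bigoplus_i\mb F[\partial]u_i$.
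\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Proposition 2.17]{BDSK21}, an assignment of positive degrees to the generators defines a filtration of $V$, provided that all monomials in the $\la$-bracket of two generators have degree smaller than the sum of their two degrees. These monomials have at most $B$ factors, for some $B$. Take an integer $m>B$. In case (i) give $R_j$ the degree $mj+1$, and in case (ii) give $u_i$ the degree $\lceil m\Delta_i\rceil$. The $\la$-bracket lowers the old degree, respectively the weight, by at least $1$, so the condition holds. Symmetrization maps the elements of $S(R)$ of degree at most $s$ onto $\fil^sV$. It is bijective, by hypothesis in case (i) and by counting dimensions in case (ii). Hence $\gr V=S(R)$.
\end{proof}

\subsection{Classical operations and Harrison homology}

For an oriented graph $\Gamma$ on $\{1,\dots,n\}$, let $e(\Gamma)$ be the number of edges and $p_\Gamma=\prod_{i\to j}z_{ij}^{-1}$. For a connected component $G$, let $\la_G=\sum_{i\in G}\la_i$ and $\partial_G=\sum_{i\in G}\partial_i$. The \emph{cycle relations} set to zero every graph that contains a cycle, and every sum $\sum_{\epsilon\in C}\Gamma\backslash\epsilon$ over the edges of an oriented cycle $C$ of $\Gamma$.

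Let $U_1,\dots,U_n$ and $M$ be $\mb F[\partial]$-modules, and $U=U_1\otimes\dots\otimes U_n$. A \emph{chiral operation} is a map $U\otimes\mc O_n\to M_n$ satisfying \eqref{eq:sesq}. A \emph{classical operation} is a family of maps $Y^\Gamma\colon U\to M_n$ satisfying the cycle relations, such that $Y^\Gamma(v)$ depends only on the sums $\la_G$, and $Y^\Gamma(\partial_Gv)=-\la_GY^\Gamma(v)$. Filter the chiral operations by letting the $e$-th term consist of those that vanish on functions with at most $e-1$ poles. This filtration is finite. The next statement is \cite[Theorem 3.6]{BDSK21}, applied to $U_1\oplus\dots\oplus U_n\oplus M$ with the trivial filtration.

\begin{theorem}[\cite{BDSHK19,BDSHK20}]\label{thm:chcl}
The formula $Y^\Gamma(v)=Y(v\otimes p_\Gamma)$, for $e(\Gamma)=e$, identifies the $e$-th graded piece of the space of chiral operations with the space of classical operations supported on graphs with $e$ edges. This identification commutes with permutations of the arguments.
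\end{theorem}

Let $\mc T(m)$ be the span of the connected graphs on $m$ vertices, modulo the cycle relations. For an augmented commutative algebra $A$, consider the space of trees labeled by elements of $A$,
$$
\mc L(A)=\bigoplus_{m\geq1}\bigl(\mc T(m)\otimes(\Pi A)^{\otimes m}\bigr)_{S_m}\,.
$$
Let $b$ be the signed sum of all ways to contract an edge, multiplying the labels of its ends, and all ways to remove a leaf, applying the augmentation to its label. The space $\mc L(A)$ is spanned by the lines $a_1\to\dots\to a_m$, subject to the shuffle relations, and $(\mc L(A),b)$ is the Harrison chain complex of $A$ with coefficients in $\mb F$ \cite{BDSKV19}. For $A=\mb F[x_1,\dots,x_r]$, the one-vertex graphs labeled by the $x_i$ form a basis of its homology \cite[Secs.\ 3.5, 4.2]{Lod98}.

\begin{lemma}\label{lem:eta}
For every $\mb F[\partial]$-module $R$, we have $\mc L(S(R))=\Pi R\oplus\mc L'$ as complexes, where $\Pi R$ consists of one-vertex graphs. There is a map $\eta\colon\mc L'\to\mc L'$, increasing the number of vertices by one, with $b\eta+\eta b=1$ and $\eta^2=0$. It commutes with $\partial$ and preserves every grading induced by a grading of $R$.
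\end{lemma}
\begin{proof}
We have $\mc L(S(R))=\bigoplus_{r\geq0}\mc L_r\otimes_{S_r}R^{\otimes r}$, where $\mc L_r$ is the part of $\mc L(\mb F[x_1,\dots,x_r])$ of degree one in each $x_i$. The complex $\mc L_r$ is acyclic for $r\neq1$. The complex $\mc L_1$ is the direct sum of the line spanned by $x_1$ and the acyclic subcomplex of graphs with at least two vertices. An acyclic complex of $S_r$-modules has an equivariant contracting homotopy of square zero. The operator $\partial$ and the gradings act only on the factor $R^{\otimes r}$.
\end{proof}

\section{Reduction of the VA cohomology complex to generators}\label{sec:3}

In this section we construct the retraction and prove Theorem \ref{thm:main}(a) and (b).

\subsection{The retraction}

\begin{theorem}\label{thm:red}
Let $V$ be a filtered VA freely generated by $R$, where either $R_0=0$ or $R$ is finitely generated. For every $V$-module $M$ there are a differential $D$ on $C_\LC(R,M)$, morphisms of complexes
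$$
\ms i\colon C_\LC(R,M)\to C_\ch(V,M)\,,\qquad\ms p\colon C_\ch(V,M)\to C_\LC(R,M)\,,
$$
and a homotopy $\ms h$, all natural in $M$, such that
$$
\ms p\,\ms i=1\,,\qquad1-\ms i\,\ms p=d\,\ms h+\ms h\,d\,,\qquad\res\circ\,\ms i=1\,.
$$
Moreover:
\begin{enumerate}[(a)]
\item $(\ms iy)(\vac)=0$ for every $y\in C^1_\LC(R,M)$;
\item if $R$ is finitely generated and $M$ is filtered, then the image of $\ms i$ lies in $C_\chb(V,M)$, and $\ms h$ preserves $C_\chb(V,M)$.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1: splitting the filtration by poles.}
Choose forests that form a basis of the span of all graphs on $n$ vertices modulo the cycle relations, and choose a root in each of their components. Let $Y$ be a chiral operation and $\Gamma$ a forest of this basis. In $Y(v\otimes p_\Gamma)$ substitute $\la_i\mapsto\la_G$ if $i$ is the root of a component $G$, and $\la_i\mapsto0$ if $i$ is not a root. The substitution preserves all the sums $\la_G$, so it is well defined on $M_n$. Since $\sum_{i\in G}\partial_{z_i}p_\Gamma=0$, the result is a classical operation. If $Y$ vanishes on functions with fewer than $e(\Gamma)$ poles, the substitution has no effect.

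Averaging over the permutations of all choices, we get an $S_n$-equivariant filtered map $\Theta$ from chiral to classical operations, which induces the map of Theorem \ref{thm:chcl} on the associated graded spaces. So $\Theta$ is an isomorphism of filtered spaces. It is natural in $U_1,\dots,U_n$ and $M$, hence so is its inverse.

The cycle relations preserve the partition of the vertices into components. Thus $\Theta$ identifies $C_\ch(V,M)$ with the space of families, indexed by the number $s$ of components, of symmetric maps
\begin{equation}\label{eq:forest}
Y\colon\mc L(S(R))^{\otimes s}\to\Pi M_s\,,\qquad Y(\partial_j\,\cdot)=-\la_jY(\cdot)\,,
\end{equation}
where the degree of a cochain is the total number of vertices.

\emph{Step 2: the leading term of $d$.}
Take a grading of $R$ as in Definition \ref{def:free} with $R_0=0$, using Lemma \ref{lem:pos} if necessary, and double it. We denote the resulting grading of $V=S(R)$ by $\deg$. Then $\mb F\vac$ is the part of degree $0$, there is nothing in degree $1$, and the $\la$-bracket lowers the degree by at least $2$. Let $\aux^p$ be the space of cochains that vanish on $v\otimes f$ whenever $f$ has at most $e$ poles and $\deg v+e<p$. By Step 1, this is equivalent to $Y^\Gamma(v)=0$ for $\deg v+e(\Gamma)<p$. The filtration $\aux$ is complete, and $\aux^0$ is the whole complex, for any module $M$.

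Let $Y\in\aux^p$, and evaluate \eqref{eq:d} on $v\otimes p_\Gamma$, where $\Gamma$ is a forest and $\deg v+e(\Gamma)\leq p+1$. In the second sum, all terms containing a $\la$-bracket vanish. What remains are the terms in which $i$ and $j$ are joined by an edge, this edge is contracted, and $v_i,v_j$ are replaced by their product in $S(R)$.

In the $i$-th term of the first sum, the argument of $Y$ loses $\deg v_i$ plus the valence of $i$. So this term vanishes unless $v_i\in\mb F\vac$ and the valence is at most $1$. It also vanishes for valence $0$, because the $\la$-action of $\vac$ is zero. If $i$ is a leaf attached to $j$, then $g_i=\pm z_{ij}^{-1}$, and the term is $\pm Y$ evaluated on the forest without this leaf, with $\la_j$ replaced by $\la_i+\la_j$.

Therefore, in the description \eqref{eq:forest},
$$
d=d_0+\delta\,,\qquad d_0\aux^p\subset\aux^{p+1}\,,\qquad\delta\aux^p\subset\aux^{p+2}\,,
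$$
where $d_0$ is dual to the extension of $b$ to $\mc L(S(R))^{\otimes s}$ as a derivation. This is the classical differential of the algebra $S(R)$ with zero $\la$-bracket, acting on $M$ by the augmentation; cf.\ \cite{BDSHKV21}.

\emph{Step 3: contraction and perturbation.}
Extend $\eta$ by zero on $\Pi R$, and then as a derivation to $\mc L(S(R))^{\otimes s}$. Its supercommutator with $b$ multiplies a tensor by the number of its factors in $\mc L'$. Divide by this number where it is nonzero, and dualize. We obtain an operator $\ms h_0$ with
$$
d_0\ms h_0+\ms h_0d_0=1-\ms i_0\res\,,\qquad\ms h_0^2=0\,,\qquad\res\ms h_0=0\,,\qquad\ms h_0\ms i_0=0\,,
$$
where $\ms i_0$ is the extension by zero from $(\Pi R)^{\otimes s}$. Since $\eta$ adds one edge and preserves $\deg$, we have $\ms h_0\aux^p\subset\aux^{p-1}$. Hence $\ms h_0\delta$ and $\delta\ms h_0$ map $\aux^p$ to $\aux^{p+1}$, and the geometric series in
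$$
\ms i=(1+\ms h_0\delta)^{-1}\ms i_0\,,\quad\ms p=\res(1+\delta\ms h_0)^{-1}\,,\quad\ms h=(1+\ms h_0\delta)^{-1}\ms h_0\,,\quad D=\res\delta\,\ms i
$$
are finite on each argument. By the perturbation lemma \cite{Cra04}, $D^2=0$, the maps $\ms i$ and $\ms p$ are morphisms of complexes, and the first two identities of the theorem hold. The third follows from $\res\ms h_0=0$. For $y$ of degree $1$ we have $\ms i_0y\in\aux^1$, so $\ms iy\in\aux^1$. This is (a).

\emph{Step 4: boundedness.}
We return to the original filtration of $V$ and the grading of $S(R)$ that splits it. A cochain lies in $\fil^r$ if and only if, for all $t$ and $q$, its restriction to arguments of degree $t$, with values in $(M/\fil^qM)_n$, vanishes on functions with at most $q+r-t$ poles. By the naturality of $\Theta$, this means that
$$
Y^\Gamma(v)\in(\fil^{t+e(\Gamma)-r}M)_n\qquad\text{for }v\text{ of degree }t\,.
$$
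It follows that $d_0\fil^r\subset\fil^{r+1}$ and $\ms h_0\fil^r\subset\fil^{r-1}$. Since $d\fil^r\subset\fil^{r+1}$, the operator $\ms h_0\delta$ preserves $\fil^r$. So does $(1+\ms h_0\delta)^{-1}$, because membership in $\fil^r$ is tested on one argument at a time. Finally, if $R$ is finitely generated, each $\ms i_0y$ is determined by finitely many values, and so is bounded. This proves (b).
\end{proof}

\begin{remark}\label{rem:hom}
The maps $\Theta,d_0,\ms h_0,\ms i_0$ do not involve the VA structure. They are homogeneous for any gradings of $R$ and $M$ by $\mb F[\partial]$-submodules. Hence, if $d$ preserves the filtration of cochains associated with such gradings, so do $\ms i,\ms p,\ms h$ and $D$.
\end{remark}

\subsection{Bounded cohomology}

\begin{corollary}\label{cor:bounded}
If a filtered VA $V$ is freely generated by a finitely generated $\mb F[\partial]$-module, then the inclusion $C_\chb(V,M)\subset C_\ch(V,M)$ is a homotopy equivalence for every filtered module $M$.
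\end{corollary}
\begin{proof}
By Theorem \ref{thm:red}(b), the map $\ms i$ is a homotopy equivalence from $C_\LC(R,M)$ to each of the two complexes.
\end{proof}

The next example completes the proof of Theorem \ref{thm:main}(a).

\begin{example}\label{ex:counter}
Let $V=\mb F[x,u,u',u'',\dots]/(u^{(i)}u^{(j)})_{i,j\geq0}$, with $\partial x=0$ and zero $\la$-bracket, filtered by the polynomial degree. It is strongly generated by the even elements $x,u$, and $V\simeq\gr V$. The symmetric square of $\mb F[\partial]u$ is a free $\mb F[\partial]$-module with basis $u\cdot u^{(2j)}$, $j\geq0$. So there is a symmetric $\mb F[x]$-bilinear map $\beta\colon V\times V\to V$, of which $\partial$ is a derivation, with
$$
\beta(1,\cdot)=0\,,\qquad\beta(u,u^{(2j)})=x^ju\,.
$$
The product $ab+\epsilon\beta(a,b)$ is associative modulo $\epsilon^2$, because $\beta$ takes values in the square-zero ideal generated by the $u^{(i)}$. Hence $Y(a\otimes b\otimes z_{21}^{-1})=\beta(a,b)$ defines a $2$-cocycle.

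For any $1$-cochain $Z$, the value of $dZ$ on $u\otimes u^{(2j)}\otimes z_{21}^{-1}$ is $\pm Z(u)u^{(2j)}\pm u\,\partial^{2j}Z(u)$, whose degree is bounded independently of $j$. So $Y+dZ$ is never bounded, and $H^2_\chb(V)\to H^2_\ch(V)$ is not surjective.
\end{example}

\subsection{Universal enveloping VAs}

The following corollary contains Theorem \ref{thm:main}(b).

\begin{corollary}\label{cor:lca}
In the setting of Theorem \ref{thm:red}, suppose that $[R_\la R]\subset(R\oplus\mb F\vac)[\la]$, and regard $R$ as an LCA by discarding the multiples of $\vac$. Then $D=d_\LC$, so that $H_\ch(V,M)\simeq H_\LC(R,M)$. If $\partial$ is injective on $M$, then $\res$ is a morphism of complexes and induces this isomorphism.
\end{corollary}
\begin{proof}
Let $Y$ be an $n$-cochain. By \eqref{eq:d}, we have $\res dY=d_\LC\res Y$ provided that $Y(\vac\otimes v\otimes1)=0$ for all $v$. By \eqref{eq:sesq}, this value is killed by $\la_1$. Multiplication by $\la_1$ is injective on $M_n$ if $n\geq2$, and also if $n=1$ and $\partial$ is injective. For $n=1$ and $Y=\ms iy$, the value is zero by Theorem \ref{thm:red}(a). Hence $D=\res d\,\ms i=d_\LC\res\ms i=d_\LC$. The last claim follows from $\res\circ\,\ms i=1$.
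\end{proof}

\section{The basic complex and the energy operator}\label{sec:4}

In this section we reduce the cohomology of a conformal VA to a complex with finite-dimensional terms, and prove Theorem \ref{thm:main}(c).

\subsection{The basic complex}

For a $V$-module $M$, let $M[\mu]$ be the $V$-module with the $\mu$-linear action and the translation operator $\partial+\mu$. Then $M[\mu]_n\simeq M[\la_1,\dots,\la_n]$, where $\mu$ acts as $-(\partial+\la_1+\dots+\la_n)$. We set
$$
\wt C_\ch(V,M)=C_\ch(V,M[\mu])\,,\qquad\wt C_\LC(R,M)=C_\LC(R,M[\mu])\,,
$$
and denote the cohomology of the first complex by $\wt H(V,M)$. Its cochains take values in $M[\la_1,\dots,\la_n]$, and its differential is again given by \eqref{eq:d}. These are the \emph{basic} cochains of \cite{BKV99,DSHK24}. The translation operator of $M[\mu]$ is injective, so the last claim of Corollary \ref{cor:lca} applies to them.

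If $R$ is a free $\mb F[\partial]$-module with basis $u_1,\dots,u_r$, then
\begin{equation}\label{eq:sym}
\wt C_\LC(R,M)=M\otimes S(\Pi R^\vee)\,,
\end{equation}
where $R^\vee$ has the $\mb F$-basis $\theta_i^{(m)}\colon u_j\mapsto\delta_{ij}\la^m$, $m\geq0$. The next proposition avoids the failure of surjectivity found in \cite{DSHK24}.

\begin{proposition}\label{prop:les}
In the setting of Theorem \ref{thm:red}, suppose that $R$ is a free $\mb F[\partial]$-module. Then for all $n\geq0$ there is an exact sequence
$$
0\to\coker\bigl(\mu|_{\wt H^n(V,M)}\bigr)\to H^n_\ch(V,M)\to\ker\bigl(\mu|_{\wt H^{n+1}(V,M)}\bigr)\to0\,.
$$
\end{proposition}
\begin{proof}
By Theorem \ref{thm:red} we may work with $(C_\LC(R,\cdot\,),D)$, which is a functor of the module. Apply it to $0\to M[\mu]\xrightarrow{\mu}M[\mu]\to M\to0$. Since $R$ is free, the result is exact in positive degrees, and right exact in degree $0$. So the natural map from the cone of $\mu$ to $C_\LC(R,M)$ is surjective, and its kernel has cohomology only in degree $-1$.
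\end{proof}

\subsection{The energy operator}

Suppose that $V$ and $M$ are graded by conformal weight $\Delta$, and give each $\la_i$ the weight $1$. We say that a basic cochain $Y$ has \emph{weight} $w$ if, for homogeneous $v_j$ and $f$, the value $Y(v\otimes f)$ has weight
$$
w+\sum_j(\Delta(v_j)-1)-\deg f\,.
$$
The relations \eqref{eq:sesq} and the differential are homogeneous for this weight. Every cochain is a sum of homogeneous ones, the sum being finite on each argument. The \emph{energy operator} $E$ multiplies the component of weight $w$ by $w$. The basic complex is the direct sum of its weight zero part $\wt C_\ch(V,M)_0$ and a subcomplex on which $E$ is invertible.

If $R$ is spanned by homogeneous elements, the maps $\Theta,d_0,\ms h_0$ preserve the weight, hence so do all the maps of Theorem \ref{thm:red}. In \eqref{eq:sym}, the element $\theta_i^{(m)}$ has weight $m+1-\Delta(u_i)$.

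\begin{lemma}\label{lem:cartan}
Suppose that $V$ has a Virasoro element $L$ such that, on both $V$ and $M$, we have $L_{(0)}=\partial$ and $L_{(1)}=\Delta$. Then $\mu$ and $E$ are homotopic to zero on $\wt C_\ch(V,M)$. In particular, $\wt H(V,M)$ is the cohomology of $\wt C_\ch(V,M)_0$.
\end{lemma}
\begin{proof}
Let $(\iota_\la Y)_{\la_1,\dots}(v\otimes f)=-(-1)^{\bar p(Y)}Y_{\la,\la_1,\dots}(L\otimes v\otimes f)$, where $\bar p(Y)$ is the parity of $Y$, and $f$ does not depend on the variable attached to $L$. Evaluate \eqref{eq:d} with $v_0=L$ and $f$ independent of $z_0$. The terms with $i\geq1$ give $-d\iota_\la Y$. In the terms with $i=0$ we have $g_0=f_{0j}=1$, and the exponential acts trivially. Thus
$$
\bigl((d\iota_\la+\iota_\la d)Y\bigr)(v\otimes f)=L_\la Y(v\otimes f)-\sum_jY_{\dots,\la_j+\la,\dots}(\cdots\otimes[L_\la v_j]\otimes\cdots\otimes f)\,.
$$
We have $[L_\la v_j]=\partial v_j+\la\Delta(v_j)v_j+O(\la^2)$ and $\sum_j\partial_{z_j}f=0$. So by \eqref{eq:sesq} the constant term of the right-hand side is $(\partial+\sum_j\la_j)Y=-\mu Y$. The coefficient of $\la$ is
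$$
\Bigl(\Delta+\sum_j\bigl(\la_j\partial_{\la_j}+1-\Delta(v_j)\bigr)\Bigr)Y(v\otimes f)-\sum_j\partial_{\la_j}Y(v\otimes\partial_{z_j}f)\,.
$$
In the last sum we may replace $\partial_{\la_j}$ by $\partial_{\la_j}-\partial_{\la_1}$. The sum then becomes $Y(v\otimes\sum_jz_{1j}\partial_{z_j}f)=-(\deg f)\,Y(v\otimes f)$. Hence the coefficient of $\la$ is $EY$.
\end{proof}

\begin{theorem}\label{thm:finite}
Let $V$ be a conformal VA, freely generated by elements $u_1,\dots,u_r$ of positive conformal weights $\Delta_i$. Then
\begin{equation}\label{eq:split}
H^n_\ch(V)\simeq\wt H^n(V,V)\oplus\wt H^{n+1}(V,V)\,,
\end{equation}
and $\wt H(V,V)$ is the cohomology of the complex $(V\otimes S(\Pi R^\vee))_0$, whose terms are finite-dimensional. If all $u_i$ are even and $N_i=2\Delta_i-1$, then
$$
H^n_\ch(V)=0\qquad\text{for}\quad2n>\sum\nolimits_iN_i+\Bigl(r\sum\nolimits_iN_i^2\Bigr)^{1/2}.
$$
\end{theorem}
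\begin{proof}
The first two claims follow from Lemma \ref{lem:pos}, Theorem \ref{thm:red}, Proposition \ref{prop:les} and Lemma \ref{lem:cartan}. The weights of $V$ and of $R^\vee$ are bounded below, and both spaces are finite-dimensional below any given weight. So each term of the complex is finite-dimensional.

If the $u_i$ are even, the $\theta_i^{(m)}$ anticommute. A nonzero monomial with $n_i$ factors $\theta_i^{(m)}$, for each $i$, then has weight at least $\frac12\sum_in_i(n_i-N_i)$. If this is not positive, then $\sum_i(2n_i-N_i)^2\leq\sum_iN_i^2$. The bound follows by the Cauchy--Schwarz inequality.
\end{proof}

\section{Examples of computations}\label{sec:5}

\subsection{Virasoro and free field VAs}

By Corollary \ref{cor:bounded}, the results of \cite[Theorem 1.1(c)--(e)]{BDSK21} hold for the full cohomology. Thus, for every central charge, $H^n_\ch(\mathrm{Vir}^c)$ is one-dimensional for $n=0,2,3$ and zero otherwise. The free superfermions have no cohomology in positive degrees. The free superbosons on $\mf h$ have $H^n_\ch\simeq(S^n(\Pi\mf h))^*\oplus(S^{n+1}(\Pi\mf h))^*$. The vanishing bound of Theorem \ref{thm:finite} is attained by $\mathrm{Vir}^c$ and by the even free bosons.

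\subsection{Universal affine VAs}

Let $\g$ be a simple Lie algebra and $\Cur\g=\mb C[\partial]\g$. The complex $\wt C_\LC(\Cur\g,M)$ is the Chevalley--Eilenberg complex of continuous cochains of $\g[[t]]$ \cite{BKV99}. By Corollary \ref{cor:lca}, for every $k$ and every $V^k_\g$-module $M$,
\begin{equation}\label{eq:aff}
\wt H(V^k_\g,M)\simeq H(\g[[t]],M)\,,
\end{equation}
and $-\mu$ acts on the right-hand side as the translation operator $\partial$.

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
If $k\neq-h^\vee$, the Sugawara element makes $V^k_\g$ conformal, with generators of weight $1$. The complex of Theorem \ref{thm:finite} is then $\bigwedge\g^*$, with the Chevalley--Eilenberg differential. So the claim follows from \eqref{eq:split}.

Let $k=-h^\vee$ and $V=V^k_\g$. Frenkel and Teleman \cite{FT06} proved that $H^j(\g[[t]],\g;V)\simeq\Omega^j$, compatibly with $\partial$. (They also showed that this relative cohomology is $\mb C$ at all other levels.) Since $\g$ is a semisimple retract of $\g[[t]]$, the cup product gives
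$$
H(\g[[t]],V)\simeq H(\g)\otimes\Omega\,.
$$
The operator $\partial$ is a derivation of the cup product. It is zero on $H(\g[[t]],\mb C)=H(\g)$, which is concentrated in weight $0$ \cite{GL76}. So it acts as $1\otimes\partial$. The center of $V$ is an algebra of differential polynomials, hence so is $\Omega$, and the kernel of $\partial$ on $\Omega$ is $\mb C$. It remains to apply \eqref{eq:aff} and Proposition \ref{prop:les}.
\end{proof}

\section{Universal $W$-algebras}\label{sec:6}

In this section we prove Theorem \ref{thm:main}(e). Fix $k\neq-h^\vee$, and write $V=V^k_\g$ and $W=W^k(\g,f)$. By \eqref{eq:split}, we have to compare $\wt H(W,W)$ with $H(\g)$.

\subsection{The BRST complex and its free field limit}

Let $\g=\bigoplus_j\g_j$ be the eigenspace decomposition of $\operatorname{ad}x$. Choose a basis $u_\alpha\in\g_{j_\alpha}$ of $\g_{>0}$, with structure constants $c_{\alpha\beta}^\gamma$. The BRST algebra $\mc B$ of \cite{KRW03} is the tensor product of $V$ with the algebra of free fields generated by odd $\varphi_\alpha,\varphi^\alpha$ and even $\Phi_\alpha$, where $\Phi_\alpha=0$ unless $j_\alpha=\frac12$. Their nonzero brackets are
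$$
[{\varphi_\alpha}_\la\varphi^\beta]=\delta_{\alpha\beta}\,,\qquad[{\Phi_\alpha}_\la\Phi_\beta]=(f|[u_\alpha,u_\beta])\,.
$$
For $a\in\g$, put $\bar a=a+(f|a)\vac$. Let $R_{\mc B}$ be the free $\mb C[\partial]$-module on the generators $\bar a,\varphi_\alpha,\varphi^\alpha,\Phi_\alpha$. Their weights are $1-j$ for $a\in\g_j$, and $1-j_\alpha$, $j_\alpha$, $\frac12$ respectively. Unless we say otherwise, \emph{weight} now refers to this grading, also on $V$. The \emph{charge} is $1$ on $\varphi^\alpha$, $-1$ on $\varphi_\alpha$, and $0$ on the other generators. The element
$$
Q=\sum_\alpha{:}(\bar u_\alpha+\Phi_\alpha)\varphi^\alpha{:}-\frac12\sum_{\alpha,\beta,\gamma}c_{\alpha\beta}^\gamma\,{:}\varphi_\gamma\varphi^\alpha\varphi^\beta{:}
$$
has weight $1$ and charge $1$, and $[Q_\la Q]=0$.

By \cite[Theorem 4.1]{KW04} (see also \cite{DSK06}), the conformal VA $W$ is isomorphic to a subalgebra of $\mc B$ of charge $0$, killed by $Q_{(0)}$. It is freely generated by elements $J^{\{a\}}$, where $a$ runs over a homogeneous basis of the centralizer $\g^f\subset\g_{\leq0}$. Here $J^{\{a\}}$ has the same weight as $a$, and $J^{\{a\}}-a$ is a combination of monomials that have at least two factors or contain a derivative. Let $R_W$ be the $\mb C[\partial]$-span of the $J^{\{a\}}$.

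Give a generator $b$ of $\mc B$, and all its derivatives, the \emph{order} $2\Delta(b)-1$. Let $\ord_s\mc B$ be the span of the monomials of total order at most $s$. A monomial ${:}\partial^{n_1}b_1\cdots\partial^{n_r}b_r{:}$ of weight $\Delta$ has order
\begin{equation}\label{eq:order}
2\Delta-\sum\nolimits_i(2n_i+1)\,.
\end{equation}
In the formula
$$
[\bar a_\la\bar b]=-(f|[a,b])+\overline{[a,b]}+k\la(a|b)\,,
$$
the first term has the order of the left-hand side, and the other two have smaller order. By the PBW theorem, all products of $\mc B$ respect the filtration $\ord$. Moreover, $\gr\mc B$ is the free field algebra with $[\bar a_\la\bar b]=-(f|[a,b])$ and with the same brackets of the other generators.

The element $Q$ has order $0$, and its symbol is the quadratic sum $\sum_\alpha{:}(\bar u_\alpha+\Phi_\alpha)\varphi^\alpha{:}$. The symbol of $J^{\{a\}}$ is $a$. Hence, for the induced filtration, $\gr W$ is the subalgebra of $\gr\mc B$ freely generated by $\g^f$. The symmetrization maps split the filtrations of $V$, $\mc B$ and $W$, compatibly with $\partial$, weight and charge.

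\begin{lemma}\label{lem:linear}
In $\gr\mc B$, the operator $Q_{(0)}$ preserves the span of the generators, and the inclusion of $\g^f$ in this span is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The span is the complex $\langle\varphi_\alpha\rangle\to\g\oplus\langle\Phi_\alpha\rangle\to\langle\varphi^\alpha\rangle$. The first map sends $\varphi_\alpha$ to $\bar u_\alpha+\Phi_\alpha$. It is injective, and its image meets $\g^f$ trivially. The second sends $\bar a$ to $\pm\sum_\alpha([f,a]|u_\alpha)\varphi^\alpha$. It kills $\g^f$, and it is surjective because $[f,\g]\supset\g_{<0}$. So the cohomology has dimension $\dim\g_0+\dim\g_{1/2}=\dim\g^f$.
\end{proof}

\subsection{Relation to the cohomology of $\g[t]$}

On any of our complexes, let $\ord_s$ consist of the cochains that raise the order by at most $s$. Since the filtrations are split, $\gr_s$ is the space of cochains of the associated graded algebras that are homogeneous of order $s$. Put
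$$
\mc K=\wt C_\LC(\Cur\g,V)_0\,,\qquad\mc K_W=\wt C_\LC(R_W,W)_0\,.
$$
By \eqref{eq:sym}, both have bases of monomials. Formula \eqref{eq:order} applies to these monomials, with $\theta_i^{(m)}$ contributing $2m+1$ to the sum. Thus $\mc K=\ord_0\mc K$, and each $\mc K/\ord_{-m}\mc K$ is finite-dimensional. By the proof of Theorem \ref{thm:finite}, $\mc K_W$ is finite-dimensional. So $\mc K_W=\ord_0\mc K_W$, and $\ord_{-m}\mc K_W=0$ for $m\geq m_0$, where $m_0$ does not depend on $k$. Let $\widehat{\mc K}=\varprojlim\mc K/\ord_{-m}\mc K$.

\begin{proposition}\label{prop:compl}
For $m\geq m_0$, we have $\wt H(W,W)\simeq H(\mc K/\ord_{-m}\mc K)\simeq H(\widehat{\mc K})$.
\end{proposition}
\begin{proof}
In this proof each complex is replaced by the direct sum of its subspaces of weight zero and fixed charge. It is graded by the number of arguments plus the charge. Let $\ms Q$ be the natural action of the derivation $Q_{(0)}$ on cochains. A superscript $Q$ means that the differential is $d+\ms Q$. We have filtered morphisms of complexes
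\begin{align*}
\mc K\xrightarrow{\ 1\ }\wt C_\LC(R_{\mc B},\mc B)\xleftarrow{\ 2\ }\wt C_\ch(\mc B,\mc B)&\xrightarrow{\ 3\ }\wt C^Q_\ch(\mc B,\mc B)\\
&\xrightarrow{\ 4\ }\wt C^Q_\ch(W,\mc B)\xleftarrow{\ 5\ }\wt C_\ch(W,W)\xleftarrow{\ 6\ }\mc K_W\,.
\end{align*}
Map 1 extends a cochain by zero on the generators $\varphi_\alpha,\varphi^\alpha,\Phi_\alpha$. Map 2 is $\res$. Maps 4 and 5 are induced by the inclusion $W\subset\mc B$. Map 6 is $\ms i$, and it is a filtered homotopy equivalence by Remark \ref{rem:hom}.

To define map 3, recall from \cite{BDSHK19} that $\wt C_\ch(\mc B,\mc B)$ is a subquotient of the Lie superalgebra attached to the chiral operad of $\Pi(\mc B\oplus\mc B[\mu])$, and that $d$ is an inner derivation of this Lie superalgebra. The class of $Q$ modulo $\partial$ is an even element of it. Let $\iota$ be the bracket with this element. Up to sign, $\iota$ inserts $Q$ as an argument, with $\la=0$. So it is locally nilpotent, and it preserves the weight, the filtration and the total degree. We have $[\iota,d]=\pm\ms Q$, and $[\iota,\ms Q]=0$ because $Q_{(0)}Q=0$. Hence one of the operators $e^{\pm\iota}$ is a filtered isomorphism that transforms $d$ into $d+\ms Q$. This is map 3.

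We claim that the other four maps become quasi-isomorphisms on the associated graded complexes. For map 2, this is Corollary \ref{cor:lca} applied to $\gr\mc B$.

For the remaining maps, note that all brackets of generators of $\gr\mc B$ are scalars. Let $R$ and $R'$ be each spanned over $\mb C[\partial]$ by some linear combinations of generators. Under symmetrization, the $\la$-action of $R$ on $S(R')$ is by derivations. So by \eqref{eq:sym},
$$
\wt C_\LC(R,S(R'))=S(R'\oplus\Pi R^\vee)\,,
$$
and the differential is the derivation induced by the linear map $R'\to R^\vee$ that the $\la$-bracket defines. For $R=R'$ spanned by the $\varphi_\alpha,\varphi^\alpha,\Phi_\alpha$, this linear map is bijective, so the cohomology is $\mb C$. The K\"unneth formula gives the claim for map 1.

Now apply $\res$ to the three complexes joined by maps 4 and 5. On the associated graded, $\res$ commutes with $\ms Q$ by Lemma \ref{lem:linear}, and it is a quasi-isomorphism for $d$ in each charge by Corollary \ref{cor:lca}. It is then a quasi-isomorphism for $d+\ms Q$. Indeed, we use direct sums, so a cocycle of its cone can be reduced to zero by repeatedly removing the component with the largest number of arguments. After applying $\res$, maps 4 and 5 are the weight zero parts of the symmetric algebras of the linear maps
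$$
R_{\mc B}\oplus\Pi R_{\mc B}^\vee\longrightarrow R_{\mc B}\oplus\Pi R_W^\vee\longleftarrow R_W\oplus\Pi R_W^\vee\,,
$$
where now $R_W=\mb C[\partial]\g^f$. These are quasi-isomorphisms by Lemma \ref{lem:linear}, and the claim follows.

Consequently, the subquotients $\ord_0/\ord_{-m}$ of all seven complexes have the same cohomology. For $m\geq m_0$ the last of them is $\mc K_W$, which computes $\wt H(W,W)$. Also, $\gr_s\mc K$ is acyclic for $s\leq-m_0$. So the surjections defining $\widehat{\mc K}$ are eventually quasi-isomorphisms, which gives the second isomorphism.
\end{proof}

We now rewrite $\widehat{\mc K}$. Let $\widehat\g$ be the central extension of $\g[t,t^{-1}]$, and let $U$ be its enveloping algebra at level $k$. From here on, the cohomology of $\g[t]$ is computed with all cochains, without a continuity condition. For $a\in\g_j$, the element $at^{-n}$ has weight $n-j$. Put
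$$
\mf n=\operatorname{span}\{at^{-n}\mid a\in\g_j,\ 1\leq n\leq j\}\,,\qquad\chi_f(at^{-n})=\delta_{n,1}(f|a)\,.
$$
Then $\mf n$ is a finite-dimensional nilpotent subalgebra of $\widehat\g$, and $\chi_f$ is a character of $\mf n$ of weight zero.

For $\chi=\chi_f$ or $\chi=0$, let $V_\chi$ be $V$ with $y\in\mf n$ acting as $y+\chi(y)$. This is a free $U(\mf n)$-module. Let $I$ be the augmentation ideal of $U(\mf n)$, and put
$$
\widehat V^\chi=\varprojlim V_\chi/I^mV_\chi\,.
$$
This is a $U$-module, since $\mf n$ acts locally nilpotently on $\widehat\g$.

\begin{lemma}\label{lem:two}
The weight zero part of $H(\g[t],\widehat V^\chi)$ is $H(\widehat{\mc K})$ for $\chi=\chi_f$, and it is $H(\g)$ for $\chi=0$.
\end{lemma}
\begin{proof}
As in Section \ref{sec:4}, the cochains of weight zero form a direct summand of the complex, and on its complement the weight operator is invertible. Order the PBW basis of $V$ with the factors $y+\chi(y)$, $y\in\mf n$, on the left. All other factors have positive weight. So, in each weight, $\widehat V^\chi$ consists of all formal sums of basis monomials. Therefore the weight zero cochains are all formal sums of the monomials of weight zero in \eqref{eq:sym}.

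For $\chi=\chi_f$, the factors are the modes of the fields $\bar a$, and we obtain $\widehat{\mc K}$.

For $\chi=0$, we obtain the product over $c$ of the finite-dimensional complexes on which both $x$ and the Sugawara weight have eigenvalue $c$. For $c\neq0$, contraction with $x\in\g[t]$ shows that this complex is acyclic. For $c=0$ it is the centralizer of $x$ in $\bigwedge\g^*$, whose cohomology is $H(\g)$.
\end{proof}

It remains to show that, for non-exceptional $k$, this cohomology does not depend on $\chi$.

\subsection{A vanishing lemma}

By \cite{GL76}, the trivial $\g[t]$-module has a resolution by modules $U(\g[t])\otimes_{U(\g)}E$, where the $E$ are finite-dimensional graded $\g$-modules. Hence it has a resolution $P_\bullet$ by finitely generated free $U(\g[t])$-modules, which is homogeneous for the degree in $t$ and for the Cartan subalgebra $\mf h$.

Identify $\mf h$ with $\mf h^*$, and let $\Lambda^\vee\subset\Lambda$ be the coroot and root lattices. For $\xi\in\Lambda^\vee$, the spectral flow $\Ad(t^{-\xi})$ acts at level $k$ by
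$$
e_\alpha t^n\mapsto e_\alpha t^{n-(\alpha|\xi)}\,,\qquad a\mapsto a-k(\xi|a)\ \ (a\in\mf h)\,,\qquad L_0\mapsto L_0-\xi+\tfrac k2|\xi|^2\,,
$$
where $L_0$ is the Sugawara operator. Put $\mf a_\xi=\Ad(t^{-\xi})\g[t]$.

\begin{lemma}\label{lem:van}
Let $\xi\in\Lambda^\vee$ be dominant and nonzero, with $|\xi|^2\leq2(x|\xi)$. If $k$ is not exceptional, then $H(\mf a_\xi,V)=0$.
\end{lemma}
\begin{proof}
Grade the cochain complex by the $\mf h$-weight $\beta$ and the Sugawara weight $w$, and put $w'=w-(\beta|\xi)$. The resolution $P_\bullet$ shows that the cohomology is the direct sum of its homogeneous parts. The homogeneous parts of the complex are finite-dimensional and consist of continuous cochains. So by \eqref{eq:aff}, $H(\mf a_\xi,V)=\wt H(V,V^\xi)$, where $V^\xi$ is the twist of $V$ by the spectral flow, with $\partial=L_{-1}$. The twisted $\mf h$ acts trivially on this space, and so does the twisted $L_0$, by Lemma \ref{lem:cartan}. Hence the cohomology is concentrated in
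\begin{equation}\label{eq:weights}
\beta=k\xi\,,\qquad w=\tfrac k2|\xi|^2\,,\qquad w'=-\tfrac k2|\xi|^2\,.
\end{equation}

Suppose that it is nonzero. The finite-dimensional nilpotent subalgebra $\mf u=\mf a_\xi\cap t^{-1}\g[t^{-1}]$ acts freely on $V$. So the first page of the Hochschild--Serre spectral sequence for $\mf u\subset\mf a_\xi$ has the same weights as
$$
(\det\mf u)^*\otimes V/\mf uV\otimes\bigwedge(\mf a_\xi/\mf u)^*\,.
$$
The algebra $\mf a_\xi$ is spanned by the modes with $w'\leq0$, and $\g[t]$ by those with $w\leq0$. Therefore $w\geq0$ and $w'\geq0$ on the last two factors. The algebra $\mf u$ has the basis $e_\alpha t^{-n}$, $1\leq n\leq(\alpha|\xi)$. Since $\sum_{\alpha>0}(\alpha|\xi)^2=h^\vee|\xi|^2$, on $\det\mf u$ we have
$$
w=\tfrac{h^\vee}2|\xi|^2+(\rho|\xi)\,,\qquad w'=-\tfrac{h^\vee}2|\xi|^2+(\rho|\xi)\,.
$$
Comparing with \eqref{eq:weights}, we find that $\kappa=k+h^\vee$ satisfies
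$$
\kappa\xi\in\Lambda\,,\qquad|\kappa|\,|\xi|^2\leq2(\rho|\xi)\,.
$$
Thus $\kappa=p/q$ is rational. Taking it in lowest terms, we get $\nu=\xi/q\in\Lambda$ and
\begin{equation}\label{eq:ineq}
|p|\,|\nu|^2\leq2(\rho|\nu)\,,\qquad q\,|\nu|^2\leq2(x|\nu)\,.
\end{equation}

A nonzero element $\nu$ of the root lattice is not minuscule, so there is a root $\alpha$ with $(\nu|\alpha^\vee)\geq2$. Then $|\nu-\alpha|^2\leq|\nu|^2-|\alpha|^2$. By induction, $\nu$ is a sum of roots $\alpha_i$ with $\sum_i|\alpha_i|^2\leq|\nu|^2$. Hence, for dominant $y$,
$$
2(y|\nu)=\sum\nolimits_i|\alpha_i|^2(y|\alpha_i^\vee)\leq|\nu|^2\max\nolimits_\alpha(y|\alpha^\vee)\,.
$$
If $q$ is prime to the lacing number $r^\vee$, then $\nu\in\Lambda^\vee$, because $r^\vee\Lambda\subset\Lambda^\vee$. The same argument then applies to the dual root system. In both cases, $2(y|\nu)\leq|\nu|^2(y|\vartheta_q)$. Taking $y=\rho$ and $y=x$ in \eqref{eq:ineq}, we obtain \eqref{eq:exc}, a contradiction.
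\end{proof}

\subsection{Localization on the affine Grassmannian}

Let $G$ be the simply connected group of $\g$, and let $N=\exp\mf n\subset G[t^{-1}]$. Consider the space
$$
V_N=\Hom_{\mb C}(\mc O(N),V)=\varprojlim\,\bigl(U(\mf n)/I^m\bigr)\otimes V\,.
$$
The algebra $\mc O(N)\otimes U$ acts on it. We let $a\in\widehat\g$ act by the function $n\mapsto\Ad(n)a$, which is an element of $\mc O(N)\otimes\widehat\g$. This action commutes with $\mc O(N)$. It also commutes with the diagonal action of $\mf n$, by left multiplication on $U(\mf n)/I^m$ and by the given action on $V$. The actions of $\mc O(N)$ and $\mf n$ generate an action of the ring of differential operators on $N$. So each $H^i(\g[t],V_N)$ is a $\mc D$-module on $N$.

\begin{proposition}\label{prop:supp}
If $k$ is not exceptional, then $H^i(\g[t],V_N)$ is supported at the identity $1\in N$, for all $i$.
\end{proposition}
\begin{proof}
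We use the following facts about $\mathrm{Gr}=G[t,t^{-1}]/G[t]$; see \cite{Zhu17}. It is ind-projective. Its $G[t]$-orbits are those of the points $t^{-\xi}$, for dominant $\xi\in\Lambda^\vee$. The group $G_-=\ker(G[t^{-1}]\to G)$ maps isomorphically onto an open subset, whose translates cover $\mathrm{Gr}$.

By resolution of singularities, there are a smooth projective variety $X$, a dense open embedding $j\colon N\to X$, and a morphism $\pi\colon X\to\mathrm{Gr}$ that extends $N\subset G_-$. Since $N$ is closed in $G_-$, we have $\pi^{-1}(G_-)=N$. So $1$ is the only point of $X$ over the base point.

Suppose that $\pi(X)$ meets the orbit of $t^{-\xi}$. In the irreducible representation with highest weight $\xi$, the eigenvalues of $x$ lie between $-(x|\xi)$ and $(x|\xi)$. By the definition of $\mf n$, the elements of $N$ therefore have poles of order at most $2(x|\xi)$ in this representation. This is a closed and $G[t]$-invariant condition on $\mathrm{Gr}$, and $t^{-\xi}$ has a pole of order $|\xi|^2$. Hence $|\xi|^2\leq2(x|\xi)$.

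Let $\mc U=\mc O_X\otimes U$. Locally on $X$, the map $\pi$ lifts to a map $\gamma$ with values in $G[t,t^{-1}]$. The left $\mc U$-module
$$
\mc V=\mc U/\,\mc U\Ad(\gamma)\g[t]
$$
does not depend on the lift, so it is defined on all of $X$. Locally, it has the resolution $\mc U\otimes_{U(\g[t])}P_\bullet$ by free $\mc U$-modules of finite rank. Over $N$ we may take $\gamma(n)=n$. Then $\Hom_U(\mc O(N)\otimes U,V)=V_N$ gives an $\mc O(N)$-linear isomorphism
\begin{equation}\label{eq:ext}
H(\g[t],V_N)\simeq\operatorname{Ext}_U(\Gamma(N,\mc V),V)\,.
\end{equation}

Let $\omega_X$ be the canonical bundle, and put $\mc G=R\mc Hom_{\mc U}(\mc V,\omega_X\otimes V)$. Locally, $\mc G$ is the complex of free $\mc O_X$-modules $\Hom_{\g[t]}(P_\bullet,\omega_X\otimes V)$. Its fiber at a geometric point $z$ computes the cohomology of $\Ad(\gamma(z))\g[t]$ in $V$, with scalars extended to the residue field of $z$. The group $G[t]$ acts on $V$ compatibly with its action on $\widehat\g$. So this cohomology is obtained from $H(\mf a_\xi,V)$ by extension of scalars, where $\xi$ labels the orbit of $\pi(z)$. By Lemma \ref{lem:van}, it vanishes for $z\neq1$. A complex of free modules over a regular ring of finite dimension is acyclic if all its geometric fibers are. Hence $\mc G$ is supported at $1$. In particular, $\mc G\simeq j_*j^*\mc G$.

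For every quasi-coherent $\mc U$-module $\mc F$, the trace map gives an isomorphism
$$
\RHom_U(R\Gamma(X,\mc F),V)\simeq\RHom_{\mc U}(\mc F,\omega_X\otimes V)[\dim X]\,.
$$
Indeed, this is Serre duality when $\mc F$ is the tensor product of a line bundle with $U$, and such modules generate the derived category. Take $\mc F=j_*\mc O_N\otimes\mc V$. We obtain $\mc O(N)$-linear isomorphisms
$$
\RHom_U(\Gamma(N,\mc V),V)\simeq\RHom_{\mc O_X}(j_*\mc O_N,\mc G)[\dim X]\simeq R\Gamma(N,\mc G)[\dim X]\,.
$$
The right-hand side is supported at $1$, and the claim follows from \eqref{eq:ext}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(e)}

Let $S$ be the antipode of $U(\mf n)$. Since $V_\chi$ is free, the $\mf n$-homology of $(U(\mf n)/I^m)\otimes V_\chi$ is concentrated in degree $0$. The map $u\otimes v\mapsto S(u)v$ identifies it with $V_\chi/I^mV_\chi$. In the limit, this map commutes with $\widehat\g$, because
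$$
\sum S(u_{(2)})\,\bigl(\operatorname{ad}(u_{(1)})a\bigr)=a\,S(u)\,,\qquad u\in U(\mf n)\,,\ a\in\widehat\g\,.
$$
All transition maps are surjective. Hence the chain complex $\bigwedge\mf n\otimes V_N\otimes\mb C_\chi$ is a finite resolution of the $\widehat\g$-module $\widehat V^\chi$. It gives a spectral sequence
$$
H_l\bigl(\mf n,H^i(\g[t],V_N)\otimes\mb C_\chi\bigr)\ \Longrightarrow\ H^{i-l}(\g[t],\widehat V^\chi)\,.
$$

Suppose that $k$ is not exceptional. By Proposition \ref{prop:supp} and Kashiwara's equivalence, $H^i(\g[t],V_N)\simeq U(\mf n)\otimes\mc H^i$, where $\mc H^i$ is the subspace killed by the maximal ideal of $1\in N$. This $\mf n$-module is free, and it remains free after twisting by $\chi$. Therefore
$$
H^i(\g[t],\widehat V^{\chi_f})\simeq\mc H^i\simeq H^i(\g[t],\widehat V^0)\,.
$$
These isomorphisms commute with the action of $\mb C^\times$ defined by twice the weight, because $\mf n$ is graded and $\chi_f$ has weight zero. Taking invariants, and using Proposition \ref{prop:compl} and Lemma \ref{lem:two}, we get $\wt H(W,W)\simeq H(\g)$. By \eqref{eq:split}, this proves the first claim.

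For the second claim, note that $\mc K/\ord_{-m_0}\mc K$ is a finite-dimensional complex with a basis independent of $k$, and its differential is polynomial in $k$. So the dimensions of its cohomology spaces are upper semicontinuous in $k$. By Proposition \ref{prop:compl}, $\dim\wt H^n(W,W)\geq\dim H^n(\g)$ at every non-critical level, and \eqref{eq:split} applies again. \qed

\begin{corollary}
If $k$ is neither critical nor exceptional, then every derivation of $W^k(\g,f)$ is inner, and $\dim H^2_\ch(W^k(\g,f))=1$.
\end{corollary}
\begin{proof}
We have $H^1(\g)=H^2(\g)=0$ and $\dim H^3(\g)=1$.
\end{proof}

\begin{remark}
For principal $f$, the exceptional values of $k+h^\vee$ are $\pm1$ for $\mf{sl}_2$, and $\pm1,\pm2,\pm\frac12$ for $\mf{sl}_3$. For $\mf{sl}_2$ the $W$-algebra is $\mathrm{Vir}^c$, so by Section \ref{sec:5} the isomorphism of Theorem \ref{thm:main}(e) holds at the exceptional levels too. We know of no non-critical level at which it fails, but our proof does not cover the exceptional ones.
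\end{remark}

\begin{thebibliography}{BDSHKV21}

\bibitem[BDSHK19]{BDSHK19}
B.~Bakalov, A.~De Sole, R.~Heluani, V.~G.~Kac, \emph{An operadic approach to vertex algebra and Poisson vertex algebra cohomology}, Japan. J. Math. \textbf{14} (2019).

\bibitem[BDSHK20]{BDSHK20}
B.~Bakalov, A.~De Sole, R.~Heluani, V.~G.~Kac, \emph{Chiral versus classical operad}, Int. Math. Res. Not. (2020); arXiv:1812.05972.

\bibitem[BDSHKV21]{BDSHKV21}
B.~Bakalov, A.~De Sole, R.~Heluani, V.~G.~Kac, V.~Vignoli, \emph{Classical and variational Poisson cohomology}, Japan. J. Math. \textbf{16} (2021).

\bibitem[BDSK20]{BDSK20}
B.~Bakalov, A.~De Sole, V.~G.~Kac, \emph{Computation of cohomology of Lie conformal and Poisson vertex algebras}, Selecta Math. \textbf{26} (2020).

\bibitem[BDSK21]{BDSK21}
B.~Bakalov, A.~De Sole, V.~G.~Kac, \emph{Computation of cohomology of vertex algebras}, Japan. J. Math. \textbf{16} (2021); arXiv:2002.03612.

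\bibitem[BDSKV19]{BDSKV19}
B.~Bakalov, A.~De Sole, V.~G.~Kac, V.~Vignoli, \emph{Poisson vertex algebra cohomology and differential Harrison cohomology}, arXiv:1907.06934.

\bibitem[BKV99]{BKV99}
B.~Bakalov, V.~G.~Kac, A.~A.~Voronov, \emph{Cohomology of conformal algebras}, Comm. Math. Phys. \textbf{200} (1999).

\bibitem[BD04]{BD04}
A.~Beilinson, V.~Drinfeld, \emph{Chiral algebras}, AMS Colloquium Publications \textbf{51}, 2004.

\bibitem[BN26]{BN26}
D.~Butson, S.~Nair, \emph{On the deformation theory of chiral quantizations}, arXiv:2606.27341.

\bibitem[Cra04]{Cra04}
M.~Crainic, \emph{On the perturbation lemma, and deformations}, arXiv:math/0403266.

\bibitem[DSHK24]{DSHK24}
A.~De Sole, R.~Heluani, V.~G.~Kac, \emph{Conformal operads and the basic vertex algebra cohomology complex}, arXiv:2407.05725.

\bibitem[DSK06]{DSK06}
A.~De Sole, V.~G.~Kac, \emph{Finite vs affine $W$-algebras}, Japan. J. Math. \textbf{1} (2006).

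\bibitem[FT06]{FT06}
E.~Frenkel, C.~Teleman, \emph{Self-extensions of Verma modules and differential forms on opers}, Compos. Math. \textbf{142} (2006).

\bibitem[GL76]{GL76}
H.~Garland, J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976).

\bibitem[KRW03]{KRW03}
V.~G.~Kac, S.-S.~Roan, M.~Wakimoto, \emph{Quantum reduction for affine superalgebras}, Comm. Math. Phys. \textbf{241} (2003).

\bibitem[KW04]{KW04}
V.~G.~Kac, M.~Wakimoto, \emph{Quantum reduction and representation theory of superconformal algebras}, Adv. Math. \textbf{185} (2004).

\bibitem[KQ24]{KQ24}
V.~Kovalchuk, F.~Qi, \emph{First-order deformations of freely generated vertex algebras}, arXiv:2408.16309.

\bibitem[LQ26]{LQ26}
A.~R.~Linshaw, F.~Qi, \emph{Deformation rigidity of some simple affine VOAs}, arXiv:2601.12017.

\bibitem[Lod98]{Lod98}
J.-L.~Loday, \emph{Cyclic homology}, 2nd ed., Springer, 1998.

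\bibitem[Ras21]{Ras21}
S.~Raskin, \emph{$W$-algebras and Whittaker categories}, Selecta Math. \textbf{27} (2021).

\bibitem[Tam02]{Tam02}
D.~Tamarkin, \emph{Deformations of chiral algebras}, Proceedings of the ICM (Beijing, 2002), Vol.~II.

\bibitem[Zhu17]{Zhu17}
X.~Zhu, \emph{An introduction to affine Grassmannians and the geometric Satake equivalence}, IAS/Park City Math. Ser. \textbf{24}, 2017.

\end{thebibliography}

\end{document}
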